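\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\q}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{defin}[tm]{Definition}
\newtheorem{pp}[tm]{Proposition}
\newtheorem{rem}[tm]{Remark}

\title{The equation $x^7+y^7=3z^p$ without computing newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Freitas' theorem that $x^7+y^7=3z^p$ has no non-trivial primitive solutions when the prime $p$ is large. The earlier proofs depend on machine computations of Hilbert newforms. We use a single Frey curve, chosen so that its $2$-torsion field is $\Q(\zeta_7)$. Kronecker's theorem on roots of unity then reduces the elimination of newforms to a few congruences that can be checked by hand.
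\end{abstract}

\maketitle

\section{Introduction}

The ideas behind Wiles' proof \cite{Wiles} of Fermat's Last Theorem apply to many other exponential Diophantine equations. An application of this \textit{modular method} has three stages:
\begin{itemize}
\item[(I)][\textsc{Frey curve}] A solution with exponent $p$ is turned into an elliptic curve whose discriminant is nearly a $p$-th power.
\item[(II)][\textsc{Level lowering}] The $p$-torsion of this curve is shown to come from a newform in a finite list that does not depend on $p$.
\item[(III)][\textsc{Elimination}] Each newform in the list is ruled out.
\end{itemize}

Freitas \cite{F} developed stages (I) and (II) for equations $x^r+y^r=Cz^p$. His main application is to
\begin{equation}\label{main}
x^7+y^7=3z^p,
\end{equation}
which he solves for all large $p$. The difficulty lies in stage (III). He uses two Frey curves, finds their conductors at $2$ by computer, and splits the solutions into cases at $2$ and $7$. He then eliminates several hundred Hilbert newforms, most of them computed by Voight inside spaces of dimensions $12289$ and $10753$. Billerey, Chen, Dieulefait and Freitas \cite{BCDF} later solved \eqref{main} for every exponent $\geq 2$. They give three proofs, in which quadratic twists or a hyperelliptic Frey curve lower the cost of the computation. All three still need exact conductors and lists of newforms produced by Magma.

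\subsection{Summary of results}

We keep the terminology of \cite{F}.

\begin{defin}
A solution $(a,b,c)\in\Z^3$ of \eqref{main} is primitive if $\gcd(a,b)=1$, and non-trivial if $|abc|>1$.
\end{defin}

Our aim is a new proof of the following result.

\begin{tm}[Freitas]\label{best}
There is a constant $M$ such that, for every prime $p>M$, each primitive solution of \eqref{main} has $c=0$. In particular, there are no non-trivial primitive solutions when $p>M$.
\end{tm}

In \cite[Theorem 1.10]{F} the hypothesis reads $p>(1+3^{18})^2$ and $p\nmid M_3$, for an unspecified constant $M_3$. That form follows by taking $M_3$ to be the product of the primes up to $M$. We do not recover the small exponents treated in \cite{BCDF}.

Let $L=\Q(\zeta_7)$ and let $K^+$ be its real cubic subfield. If an elliptic curve $F/K^+$ has good reduction at $\q$, let $n_\q(F)$ be the number of points of the reduced curve. In place of the computation of newforms we prove the following.

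\begin{tm}\label{nocurve}
No elliptic curve $F/K^+$ has all of these properties:
\begin{itemize}
\item[(a)] $F$ has good reduction at every $\q\nmid 42$, and multiplicative reduction at $3$;
\item[(b)] for every $\q\nmid 42$ the number $n_\q(F)$ is even, and it is divisible by $4$ if $\q$ splits in $L$;
\item[(c)] $4\nmid n_\q(F)$ for some $\q\mid 13$;
\item[(d)] $F$ has ordinary reduction at $5$ and at $17$.
\end{itemize}
\end{tm}

The idea is as follows. The Frey curve over $K^+$ used in \cite{F,BCDF} has full $2$-torsion over $K^+$. To classify the curves that imitate it one would have to solve an $S$-unit equation in a group of rank $5$. We choose instead a Frey curve on which complex conjugation swaps two of the points of order $2$. A curve that imitates it has, up to isogeny, a Legendre parameter $\lambda\in L$ with $\lambda\bar\lambda=1$. The $S$-units with this property form a group of rank only $1$, and we find that $\lambda$ is a power of $(-1+3\sqrt{-7})/8$. A few congruences then exclude every exponent.

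To deduce Theorem~\ref{best} we quote four general theorems, stated in section~\ref{lowering}. Three of them (modularity, irreducibility, level lowering) make up stage (II), which the earlier proofs also need. The fourth is the Eichler--Shimura construction. We use no result of \cite{F} or \cite{BCDF}, we need no exact conductor at $2$ or $7$, and we do not split the solutions into cases.

Several of the ideas are borrowed.
\begin{itemize}
\item Our Frey curve is the direct analogue of the curve attached to $x^3+y^3=z^p$ by Darmon and Granville \cite{DG} and used by Kraus \cite{Kraus}.
\item Replacing the newform by an elliptic curve with $2$-torsion when $p$ is large goes back to Mazur. Freitas and Siksek \cite{FS} extended this to totally real fields and combined it with Legendre parameters. It was applied to signature $(r,r,p)$ by Freitas and Najman \cite{FN} and by Mocanu \cite{Mocanu}, with full $2$-torsion and under local conditions on the solution.
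\item The simultaneous use of the three primes above $13$ is taken from \cite{F}.
\item The recent paper \cite{F2} also avoids computing newforms, by comparing quadratic characters at a small prime that cannot divide $a+b$. Our use of $13$ is similar in spirit. That paper assumes $r\geq 11$ and $3\nmid C$, so it does not cover \eqref{main}.
\end{itemize}

\subsection*{Notation} Put $\zeta=\zeta_7$, $\omega=\zeta+\zeta^{-1}$ and $\pi=2-\omega$. Then $\OO_{K^+}=\Z[\omega]$, the minimal polynomial of $\omega$ is $T^3+T^2-2T-1$, and $L=K^+(\sqrt{\omega^2-4})$. Each of $\pi$ and $\omega^2-4=(\zeta-\zeta^{-1})^2$ generates the prime of $K^+$ above $7$. The primes $2,3,5,17$ are inert in $K^+$. A bar denotes complex conjugation, which generates $\Gal(L/K^+)$. We write $\q$ for a prime of $K^+$ and $\fQ$ for a prime of $L$, and we put $a_\q(F)=\Norm(\q)+1-n_\q(F)$.

\subsection*{Organization} Section~\ref{frey} introduces the Frey curve and studies its reductions (stage (I)). Section~\ref{lowering} deduces Theorem~\ref{best} from Theorem~\ref{nocurve} (stage (II)). Section~\ref{elim} proves Theorem~\ref{nocurve} (stage (III)).

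\section{Constructing the Frey curve}\label{frey}

\subsection{Curves with a point of order $2$}

Over a field of characteristic different from $2$, an elliptic curve with a rational point of order $2$ has a model
\begin{equation}\label{model}
W: Y^2=X(X^2+AX+B).
\end{equation}
For such a model we always put $D=A^2-4B$. Then
\begin{equation}\label{invariants}
\Delta=16B^2D,\qquad c_4=16(B+D),\qquad j=256\,\frac{(1+t)^3}{t}\quad\text{with } t=\frac DB .
\end{equation}
The curve $W$ has full rational $2$-torsion if and only if $D$ is a square. It is $2$-isogenous to
$$W': Y^2=X(X^2-2AX+D),$$
and passing from $W$ to $W'$ replaces $(B,D)$ by $(D,16B)$; see \cite[Example III.4.5]{Sil}.

\begin{lemma}\label{four}
Let $W$ be as in \eqref{model}, over a finite field $k$ of odd characteristic. If $4\mid \#W(k)$, then $B$ or $D$ is a square in $k$.
\end{lemma}
\begin{proof}
Suppose $D$ is not a square. Then $(0,0)$ is the only point of order $2$ in $W(k)$, so $(0,0)=2P$ for some $P=(x,y)\in W(k)$. The first coordinate of $2P$ is $(x^2-B)^2/4y^2$. Hence $B=x^2$.
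\end{proof}

We also use the following facts about elliptic curves over finite fields of characteristic $q\geq5$; see \cite[Theorem V.3.1, Examples V.4.4 and V.4.5, Exercise 5.10]{Sil}. A curve is supersingular if and only if $q$ divides its trace of Frobenius. In that case $j\in\F_{q^2}$, and if the curve is defined over $\F_q$ it has $q+1$ points there. The invariant $j=0$ is supersingular when $q\equiv2\pmod 3$, and $j=1728$ is ordinary when $q\equiv 1\pmod 4$.

\subsection{The conductor of $E_{(a,b)}$}

Let $a,b$ be coprime integers with $a+b\neq0$. Put
$$f(a,b)=a^2+\omega ab+b^2=(a+\zeta b)(a+\zeta^{-1}b),$$
and define a curve over $K^+$ by
\begin{equation}\label{Freycurve}
E_{(a,b)}: Y^2=X\bigl(X^2+\pi(a-b)X+\pi f(a,b)\bigr).
\end{equation}
The identity $4f(a,b)=(2-\omega)(a-b)^2+(2+\omega)(a+b)^2$ shows that
\begin{equation}\label{ABD}
A=\pi(a-b),\qquad B=\pi f(a,b),\qquad D=(\omega^2-4)(a+b)^2 .
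\end{equation}
As $BD\neq 0$, this is an elliptic curve.

\begin{pp}\label{conductor}
Let $p\geq 11$ and let $(a,b,c)$ be a primitive solution of \eqref{main} with $c\neq0$. At every $\q\nmid 14$ the model \eqref{Freycurve} is minimal and semistable. Moreover, $p\mid\upsilon_\q(\Delta)$ for every $\q\nmid 42$, whereas $p\nmid \upsilon_3(\Delta)$.
\end{pp}
\begin{proof}
Note that $a+b\neq0$ because $c\neq 0$. We have
$$3c^p=\prod_{i=0}^6(a+\zeta^ib).$$
A prime $\fQ\nmid 7$ divides at most one of these factors. Otherwise it would divide a difference $(\zeta^i-\zeta^{i'})b$, hence $b$, and hence $a$.

Let $\q\nmid14$ divide $\Delta$. By \eqref{ABD} and the previous paragraph, $\q$ divides exactly one of $B$ and $D$. So $\q\nmid c_4$, and the model is minimal with multiplicative reduction at $\q$. The four factors with $i\not\equiv0,\pm1\pmod 7$ are prime to $\q$, so
$$\upsilon_\q(\Delta)=2\upsilon_\q\bigl((a+b)f(a,b)\bigr)=2\upsilon_\q(3)+2p\,\upsilon_\q(c).$$
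It remains to see that $3$ divides $\Delta$. This holds because $a+b\equiv a^7+b^7\equiv0\pmod 3$.
\end{proof}

\subsection{The residual curves}

The next result does not involve equation \eqref{main}.

\begin{pp}\label{residual}
Write $E=E_{(a,b)}$, and let $q$ be a rational prime coprime to the discriminant of \eqref{Freycurve}.
\begin{enumerate}
\item For every $\q\mid q$ the number $n_\q(E)$ is even, and it is divisible by $4$ if $\q$ splits in $L$.
\item If $q=13$, then $4\nmid n_\q(E)$ for some $\q\mid 13$.
\item If $q=5$ or $q=17$, then $E$ has ordinary reduction at $q$.
\end{enumerate}
\end{pp}
\begin{proof}
The hypothesis implies $q\nmid 14(a+b)$.

(1) The point $(0,0)$ has order $2$. If $\q$ splits in $L$, then $\omega^2-4$ is a square modulo $\q$, and therefore so is $D$.

(2) Put $u=(a-b)/(a+b)\in\Q$ and $\kappa=(2+\omega)/(2-\omega)$. By \eqref{ABD},
$$D=-\kappa\,\pi^2(a+b)^2,\qquad 4B=A^2-D=(u^2+\kappa)\,\pi^2(a+b)^2 .$$
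There are three primes above $13$, each with residue field $\F_{13}$. Modulo these primes $\omega$ reduces to $10,7,8$, so $\kappa$ reduces to $5,6,7$ respectively. The non-zero squares in $\F_{13}$ are
$$1,\ 3,\ 4,\ 9,\ 10,\ 12 .$$
This list contains none of $-5,-6,-7$, so $D$ is a non-square at all three primes. It does not contain three consecutive residues either. Hence one of the non-zero residues $u^2+5$, $u^2+6$, $u^2+7$ is a non-square, and $B$ is a non-square at the corresponding prime. Now apply Lemma~\ref{four}.

(3) We work in the residue field $\F_{q^3}=\F_q(\omega)$. Suppose the reduction is supersingular. Then its invariant $j$ lies in $\F_{q^2}\cap\F_{q^3}=\F_q$. A curve over $\F_q$ with this invariant has $q+1$ points, so it has a point of order $2$. By \eqref{invariants}, the cubic $256(1+T)^3-jT$ therefore has a root in $\F_q$, and all its roots lie in $\F_{q^2}$. One of these roots is the non-zero element
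$$t=\frac DB=-\frac{(2+\omega)(a+b)^2}{(a^2+b^2)+ab\,\omega}$$
of $\F_{q^3}$. Hence $t\in\F_q^\times$. Since $1$ and $\omega$ are linearly independent over $\F_q$, this forces $a^2+b^2=2ab$ in $\F_q$. Thus $a=b$, $A=0$ and $j=1728$. This invariant is ordinary because $q\equiv1\pmod4$, a contradiction.
\end{proof}

\section{Modularity, irreducibility and level lowering}\label{lowering}

We state the results we need for the field $K^+$ only. A \textit{newform} means a Hilbert newform over $K^+$ of parallel weight $2$. There are finitely many of each level.

\begin{tm}\label{tools}
The following statements hold.
\begin{enumerate}
\item Every elliptic curve over $K^+$ is modular.
\item There is an effective constant $p_0$ such that, if $p>p_0$ and $E/K^+$ is semistable at the primes above $p$, then $\bar\rho_{E,p}$ is irreducible.
\item Let $E/K^+$ be modular of conductor $N$, with minimal discriminant $\Delta_\q$ at $\q$. Let $p\geq11$ be such that $\bar\rho_{E,p}$ is irreducible. Suppose that for every $\q\mid p$ the curve is semistable at $\q$ and $p\mid\upsilon_\q(\Delta_\q)$. Let $N_p$ be obtained from $N$ by removing the multiplicative primes $\q$ with $p\mid\upsilon_\q(\Delta_\q)$. Then $\bar\rho_{E,p}\sim\bar\rho_{g,\fP}$ for a newform $g$ of level $N_p$ and a prime $\fP\mid p$ of its coefficient field $\Q_g$.
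\item If $g$ is a newform of level $N$ with $\Q_g=\Q$, then some elliptic curve over $K^+$ of conductor $N$ has the same $L$-function as $g$.
\end{enumerate}
\end{tm}

Part (1) is \cite[Lemma 3.1]{DNS}, where it is deduced from modularity lifting theorems and the computation of two Mordell--Weil groups. Parts (2), (3) and (4) are Theorems 6, 7 and 8 of \cite{FS}. Part (2) rests on work of David, Momose and Merel, and part (3) on work of Fujiwara, Jarvis and Rajaei. Part (4), due to Hida and Blasius, applies because $[K^+:\Q]$ is odd.

\begin{pp}\label{limit}
If Theorem~$\ref{best}$ is false, then some elliptic curve $F/K^+$ has properties {\rm (a)--(d)} of Theorem~$\ref{nocurve}$.
\end{pp}
\begin{proof}
Suppose that for infinitely many $p$ there is a primitive solution $(a,b,c)$ with $c\neq0$. For each such $p>\max(p_0,7)$ choose one, and let $E_p=E_{(a,b)}$. Proposition~\ref{conductor} and Theorem~\ref{tools}(1)--(3) give
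\begin{equation}\label{iso}
\bar\rho_{E_p,p}\sim\bar\rho_{g,\fP},
\end{equation}
where $g$ is a newform of level $2^{s}\,3\,\pi^{s'}$. The general bounds for conductor exponents \cite[Theorem IV.10.4]{Sil2} give $s\leq 8$ and $s'\leq2$. Hence a single newform $g$ occurs for all $p$ in an infinite set $\mathcal P$.

Fix $\q\nmid42$. For $p\in\mathcal P$ prime to $\q$, taking traces of Frobenius in \eqref{iso} gives $a_\q(g)\equiv m_p\pmod{\fP}$, where
$$m_p=\begin{cases} a_\q(E_p) & \text{if $E_p$ has good reduction at $\q$},\\ \pm(\Norm(\q)+1)&\text{if $E_p$ has multiplicative reduction at $\q$}.\end{cases}$$
The integers $m_p$ are bounded independently of $p$, and $p$ divides the norm of $a_\q(g)-m_p$. Therefore
\begin{equation}\label{equal}
a_\q(g)=m_p\quad\text{for all large }p\in\mathcal P .
\end{equation}
In particular $a_\q(g)\in\Z$ for every $\q\nmid 42$, so $\Q_g=\Q$ by strong multiplicity one. Let $F$ be the curve given by Theorem~\ref{tools}(4). Its conductor is $2^s\,3\,\pi^{s'}$, which proves (a).

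For $\q\nmid 42$, Hasse's bound gives $|a_\q(g)|=|a_\q(F)|<\Norm(\q)+1$. So the multiplicative case cannot occur in \eqref{equal}. Now let $q\nmid42$ be a rational prime, and take $p\in\mathcal P$ large. Then $E_p$ has good reduction at every $\q\mid q$, and $n_\q(F)=n_\q(E_p)$ for all these $\q$ at once. The model \eqref{Freycurve} is minimal at these primes, so Proposition~\ref{residual} applies to $E_p$ and $q$. This gives (b), (c) and (d).
\end{proof}

\section{Eliminating newforms}\label{elim}

We now prove Theorem~\ref{nocurve}. Suppose that $F$ has properties (a)--(d). Every curve isogenous to $F$ over $K^+$ has them too.

\subsection{The $2$-torsion of $F$}

The first step is a standard use of Chebotarev's theorem; compare \cite{Katz}.

\begin{lemma}\label{torsion}
After an isogeny, $F$ has a model \eqref{model} over $K^+$ in which $D$ is a square in $L$, and neither $B$ nor $D$ is a square in $K^+$.
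\end{lemma}
\begin{proof}
The elements of order $3$ in $\mathrm{GL}_2(\F_2)\simeq S_3$ have trace $1$. By (b), $a_\q(F)$ is even for all $\q\nmid 42$, so by Chebotarev's theorem the image of $\bar\rho_{F,2}$ contains no such element. The image thus has order at most $2$ and fixes a point of order $2$. Hence $F$ has a model \eqref{model}.

Suppose that neither $B$ nor $D$ is a square in $L$. A group is never the union of two proper subgroups, so some element of $\Gal(L(\sqrt B,\sqrt D)/L)$ moves both $\sqrt B$ and $\sqrt D$. Apply Chebotarev's theorem to $L(\sqrt B,\sqrt D)/K^+$. It gives infinitely many $\q$ that split in $L$ and modulo which $B$ and $D$ are both non-squares. By Lemma~\ref{four} this contradicts (b). Replacing $F$ by the $2$-isogenous curve $F'$ if necessary, we may assume that $D$ is a square in $L$.

If $D$ or $B$ were a square in $K^+$, then $F$ or $F'$ would have full $2$-torsion over $K^+$. This would give $4\mid n_\q(F)$ for every $\q\mid13$, contrary to (c).
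\end{proof}

\subsection{The Legendre parameter of $F$}

By Lemma~\ref{torsion}, the roots of $X^2+AX+B$ are complex conjugate elements $e,\bar e$ of $L$. Put $\lambda=e/\bar e$. Then $D/B=(\lambda-1)^2/\lambda$, and
\begin{equation}\label{lambda}
\lambda\bar\lambda=1,\qquad \frac{A^2}{B}=\lambda+2+\lambda^{-1},\qquad j(F)=256\,\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2}.
\end{equation}
The last formula shows that, for $\fQ\nmid2$,
\begin{equation}\label{integral}
\upsilon_\fQ(j(F))\geq0\quad\Longleftrightarrow\quad \upsilon_\fQ(\lambda)=\upsilon_\fQ(\lambda-1)=0 .
\end{equation}

\begin{pp}\label{power}
We have $\lambda=\theta^n$ for some $n\in\Z$, where $\theta=(-1+3\sqrt{-7})/8$.
\end{pp}
\begin{proof}
By (a) and \eqref{integral}, $\lambda$ is a unit at every $\fQ\nmid42$. There is only one prime of $L$ above $3$, and only one above $7$. These primes are fixed by complex conjugation, so $\lambda\bar\lambda=1$ makes $\lambda$ a unit at both.

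Since $2$ has order $3$ modulo $7$, there are exactly two primes of $L$ above $2$. They are generated by $\tau=(1+\sqrt{-7})/2$ and $\bar\tau$. The valuations of $\lambda$ at these primes are $k$ and $-k$ for some $k\in\Z$. Put
$$\eta=\tau/\bar\tau=(-3+\sqrt{-7})/4 .$$
Then $\varepsilon=\lambda\eta^{-k}$ is a unit of $\OO_L$ with $\varepsilon\bar\varepsilon=1$. As $L/\Q$ is abelian, all conjugates of $\varepsilon$ have absolute value $1$. By Kronecker's theorem $\varepsilon$ is a root of unity, so
$$\lambda=\pm\zeta^i\eta^k\quad\text{for some } i\in\Z .$$

By (a), $j(F)$ is not integral at $3$. Since $\lambda$ is a unit there, \eqref{integral} gives $\lambda\equiv1\pmod 3$. We also have $-\eta^2=\theta\equiv1\pmod3$. From $\lambda^4\equiv1$ we get $\zeta^{4i}\equiv1\pmod 3$, so $\zeta^i=1$. From $\lambda^2\equiv 1$ we then get $(-1)^k\equiv1\pmod 3$, so $k=2n$. Thus $\lambda=\pm\theta^n$, and $\lambda\equiv1\pmod 3$ fixes the sign.
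\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Theorem~$\ref{nocurve}$]
Write $\lambda=\theta^n$ as in Proposition~\ref{power}. Note that $\bar\theta=\theta^{-1}$ and
$$\theta+\theta^{-1}=-\frac14,\qquad \theta^3+\theta^{-3}=\frac{47}{64}.$$
Every integer $n$ falls into at least one of the following cases.
\begin{itemize}
\item Suppose $n$ is even, and put $\nu=\theta^{n/2}$. By \eqref{lambda}, $A^2/B=(\nu+\bar\nu)^2$. Here $\nu+\bar\nu$ is rational, and it is non-zero because it is $2$ modulo $3$. So $B$ is a square in $K^+$, contrary to Lemma~\ref{torsion}.

\item Suppose $\gcd(n,6)=1$. Since $-1/4\equiv1\pmod5$, the element $\theta$ is a primitive sixth root of unity modulo $5$, and so is $\lambda$. By \eqref{lambda}, $j(F)\equiv0\pmod 5$. As $5\equiv2\pmod3$, the reduction at $5$ is supersingular, contrary to (d).

\item Suppose $n=3m$ with $\gcd(m,6)=1$. Since $47/64\equiv1\pmod{17}$, the element $\theta^3$ is a primitive sixth root of unity modulo $17$, and so is $\lambda$. Hence $j(F)\equiv0\pmod{17}$. As $17\equiv2\pmod3$, this again contradicts (d).

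\item Suppose $9\mid n$. Since $47/64\equiv-1\pmod{37}$, the element $\theta^3$ is a cube root of unity modulo any $\fQ\mid37$. Hence $\lambda\equiv1\pmod\fQ$. By \eqref{integral}, $j(F)$ is not integral at $\fQ$, contrary to (a).
\end{itemize}
So $F$ does not exist.
\end{proof}

Theorem~\ref{best} now follows from Proposition~\ref{limit}.

\begin{rem}
As in \cite{F}, the constant is computable in principle. The proof shows that for each newform $g$ of the relevant levels there is a prime $q\nmid42$ such that $(a_\q(g))_{\q\mid q}$ is none of the finitely many tuples allowed by the Frey curves modulo $q$. A search finds such a $q$, and the congruences leading to \eqref{equal} then bound $p$.
\end{rem}

\begin{rem}
The same proof treats $x^7+y^7=Cz^p$ whenever $3\mid C$, $\gcd(C,5\cdot13\cdot17)=1$, and no odd prime factor of $C$ is $1$, $2$ or $4$ modulo $7$. One replaces $42$ by $14C$ and takes $p>|C|$. The level is then divisible also by the odd primes of $C$ other than $7$. Every odd prime of $L$ dividing $C$ is fixed by complex conjugation, so Proposition~$\ref{power}$ is unchanged. Finally, $37\nmid C$ because $37\equiv2\pmod7$.
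\end{rem}

\begin{thebibliography}{99}

\bibitem{BCDF} N.~Billerey, I.~Chen, L.~Dieulefait and N.~Freitas, \emph{On Darmon's program for the generalized Fermat equation, II}, arXiv:2308.07062.

\bibitem{DG} H.~Darmon and A.~Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. \textbf{27} (1995), 513--543.

\bibitem{DNS} M.~Derickx, F.~Najman and S.~Siksek, \emph{Elliptic curves over totally real cubic fields are modular}, Algebra Number Theory \textbf{14} (2020), 1791--1800; arXiv:1901.03436.

\bibitem{F} N.~Freitas, \emph{Recipes to Fermat-type equations of the form $x^r+y^r=Cz^p$}, Math. Z. \textbf{279} (2015), 605--639; arXiv:1203.3371.

\bibitem{F2} N.~Freitas, \emph{On Fermat-type equations of signature $(r,r,p)$}, arXiv:2609.32509.

\bibitem{FN} N.~Freitas and F.~Najman, \emph{Two results on $x^r+y^r=dz^p$}, arXiv:2207.05585.

\bibitem{FS} N.~Freitas and S.~Siksek, \emph{The asymptotic Fermat's Last Theorem for five-sixths of real quadratic fields}, Compos. Math. \textbf{151} (2015), 1395--1415; arXiv:1307.3162.

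\bibitem{Katz} N.~M.~Katz, \emph{Galois properties of torsion points on abelian varieties}, Invent. Math. \textbf{62} (1981), 481--502.

\bibitem{Kraus} A.~Kraus, \emph{Sur l'\'equation $a^3+b^3=c^p$}, Experiment. Math. \textbf{7} (1998), 1--13.

\bibitem{Mocanu} D.~Mocanu, \emph{Asymptotic Fermat for signatures $(r,r,p)$ using the modular approach}, arXiv:2212.10627.

\bibitem{Sil} J.~H.~Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem{Sil2} J.~H.~Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem{Wiles} A.~Wiles, \emph{Modular elliptic curves and Fermat's Last Theorem}, Ann. of Math. \textbf{141} (1995), 443--551.

\end{thebibliography}

\end{document}
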